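\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dchi}{\chi_{\Delta}}
\newcommand{\cchi}{\chi_{\star}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf Defective Colouring, Treewidth and Treedepth:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bria\'nski, Hickingbotham and Wood proved that the defective, clustered and
proper chromatic numbers coincide for the class of $K_p$-free graphs with
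treewidth at most $k$, and likewise for treedepth. This paper proves both results
by one short induction. Each step removes the defect at a single vertex, by
gluing copies of the graph along an initial segment of a vertex ordering. For
completeness, we also give a short version of the argument of Dvo\v{r}\'ak and
Kawarabayashi that the common value is $\ceil{\frac{k+3}{2}}$ for triangle-free
graphs with treewidth at most $k$.
\end{abstract}

\section{Introduction}
\label{Introduction}

This paper concerns graph classes in which tolerating a bounded defect saves no
colours. We begin with the terminology. A \defn{$c$-colouring} of a
graph\footnote{Graphs are simple, and are finite except for two auxiliary graphs
in Section~\ref{LowerBound}. A graph is \defn{$K_p$-free} if it has no clique on
$p$ vertices. Treewidth and treedepth are defined in Section~\ref{Definitions}.}
$G$ is any map from $V(G)$ to a set of $c$ colours. It has \defn{defect} $d$ if
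each vertex shares its colour with at most $d$ of its neighbours. It has
\defn{clustering} $m$ if no connected subgraph on more than $m$ vertices is
monochromatic. A vertex is \defn{properly coloured} if it shares its colour with
none of its neighbours, and the colouring is \defn{proper} if this is true of
every vertex.

For a graph class $\GG$, the \defn{chromatic number} $\chi(\GG)$ is the least $c$
such that all graphs in $\GG$ have proper $c$-colourings. Asking instead for
$c$-colourings whose defect is bounded over $\GG$ gives the \defn{defective
chromatic number} $\dchi(\GG)$, and asking for bounded clustering gives the
\defn{clustered chromatic number} $\cchi(\GG)$. A proper colouring has
clustering~$1$, and clustering $m$ implies defect $m-1$. Hence
\begin{equation}
\label{Chain}
\dchi(\GG)\leq\cchi(\GG)\leq\chi(\GG).
\end{equation}
Wood~\cite{WoodSurvey} surveys these parameters.

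\subsection{Excluding a Clique}

Our aim is a simple proof of the following result of Bria\'nski, Hickingbotham
and Wood (Theorems~9 and~13 in the arXiv version of \cite{BHW}, whose numbering
we follow).

\begin{thm}[\cite{BHW}]
\label{Main}
Let $p\geq 3$ and $k\geq 1$ be integers. If $\GG$ consists of all $K_p$-free
graphs with treewidth at most $k$, or of all $K_p$-free graphs with treedepth at
most $k$, then
\[\dchi(\GG)=\cchi(\GG)=\chi(\GG).\]
\end{thm}

The only earlier proof that we know of is the original one, which treats the two
parameters separately. For treewidth, it normalises a tree-decomposition, and
generates a sequence of graphs and decompositions by repeatedly replicating
everything below an unprocessed vertex. Replication creates new unprocessed
vertices, so a lexicographic argument is used to show that the sequence stops. A
second pass through the sequence then selects branches that assemble into a
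properly coloured copy of the first graph. The treedepth proof has its own
replication and selection stages.

The proof in Section~\ref{MainProof} replaces all this by an induction hypothesis
about the whole class: \emph{the first $i$ vertices of every suitably ordered
graph can be made properly coloured}. The inductive step glues copies of the
graph together once, and then discards all but one of them. There is no process
to terminate and no copy to reassemble, and one argument serves both parameters.
The only background needed is the textbook description of treewidth by vertex
orderings.

The pigeonhole argument in the inductive step is old: a vertex cannot have a
neighbour of its own colour in each of $d+1$ disjoint sets. It underlies the
`standard examples' for defective colouring (see \cite{EKKOS15,WoodSurvey}) and
the proofs in \cite{BHW}. Indeed, unrolling our induction produces the
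generalised standard example $G^{(d+1)}$ of \cite[Theorem~6]{BHW}, which is the
closest earlier work; see \cite{DKapprox} for a related tree-like product. In
\cite{BHW}, the treedepth of $G^{(d+1)}$ is bounded only by $|V(G)|$, and two
further constructions are introduced to obtain Theorem~\ref{Main}. Our
contribution is the induction hypothesis, together with the observation that
gluing along an initial segment of a suitable ordering does not increase the
parameter.

\subsection{Excluding a Triangle}

For treewidth and $p=3$, Dvo\v{r}\'ak and Kawarabayashi determined the chromatic
number.

\begin{thm}[\cite{DK17}]
\label{DK}
For each integer $k\geq 1$, the largest chromatic number of a triangle-free graph
with treewidth at most $k$ is $\ceil{\frac{k+3}{2}}$.
\end{thm}

As in \cite[Corollary~14]{BHW}, Theorems~\ref{Main} and~\ref{DK} give:

\begin{cor}[\cite{BHW}]
\label{Value}
For each integer $k\geq 1$, the class $\GG$ of triangle-free graphs with
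treewidth at most $k$ satisfies
$\dchi(\GG)=\cchi(\GG)=\chi(\GG)=\ceil{\frac{k+3}{2}}$.
\end{cor}

Theorem~\ref{DK} plays no part in the proof of Theorem~\ref{Main}. We prove it in
Section~\ref{TriangleFree}, so that Corollary~\ref{Value} is also established
here in full.

\section{Definitions}
\label{Definitions}

In a rooted forest $F$, the \defn{ancestors} of a vertex $v$ are the other
vertices on the path from $v$ to the root of its component, and the \defn{depth}
of $v$ is one more than its number of ancestors. The \defn{closure} of $F$ is the
graph on $V(F)$ in which each vertex is joined to all its ancestors. A graph $G$
has \defn{treedepth} at most $k$ if it is contained in the closure of a rooted
forest on $V(G)$ whose vertices have depth at most $k$.

A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $B_x\subseteq V(G)$ to
each node $x$ of a tree, so that any two adjacent vertices share a bag, and the
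nodes whose bags contain any given vertex form a non-empty subtree. The graph $G$
has \defn{treewidth} at most $k$ if this can be done with bags of size at most
$k+1$. It has \defn{pathwidth} at most $k$ if, in addition, the tree can be taken
to be a path.

For fixed $k$, consider the following two properties of a linear ordering of
$V(G)$.
\begin{itemize}
\item[(W)] There is a graph $H\supseteq G$ on $V(G)$ in which the earlier
neighbours of each vertex form a clique of size at most $k$.
\item[(D)] There is a rooted forest $F$ on $V(G)$, whose closure contains $G$, in
which each vertex has depth at most $k$ and comes after its ancestors.
\end{itemize}
Ordering by depth shows that $G$ has treedepth at most $k$ if and only if some
ordering satisfies~(D). The analogue for treewidth is standard (see
\cite{Bodlaender98}); we recall its proof.

\begin{lem}
\label{Ordering}
A graph $G$ has treewidth at most $k$ if and only if some ordering of $V(G)$
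satisfies \textup{(W)}.
\end{lem}

\begin{proof}
Root a tree-decomposition with bags of size at most $k+1$, and let $H$ join any
two vertices that share a bag. Let $t(v)$ be the node nearest the root whose bag
contains $v$, and order $V(G)$ by non-decreasing depth of $t(v)$. If $u$ precedes
$v$ and $u,v\in B_x$, then $t(v)$ lies on the path from $t(u)$ to $x$, so
$u\in B_{t(v)}\setminus\{v\}$. This gives (W).

Conversely, start with one empty bag and add the vertices of $H$ in order. If $C$
is the set of earlier neighbours of $v$, then attach a leaf with bag $C\cup\{v\}$
to a node whose bag contains $C$. Such a node exists, since at each stage every
clique among the vertices added so far lies in a bag.
\end{proof}

\section{\boldmath $K_p$-Free Graphs}
\label{MainProof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Call an ordering \defn{good} if it satisfies (W) in the treewidth case, or (D) in
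the treedepth case. So $\GG$ consists of the $K_p$-free graphs that have a good
ordering. Suppose that every graph in $\GG$ has a $c$-colouring with defect $d$.
By \eqref{Chain}, it suffices to show that every graph in $\GG$ has a proper
$c$-colouring. This is the case $i=n$ of the following claim.

\medskip\noindent
\textbf{Claim.} Let $i\geq 0$. If $G\in\GG$ has a good ordering $v_1,\dots,v_n$
with $n\geq i$, then $G$ has a $c$-colouring with defect $d$ in which
$v_1,\dots,v_i$ are properly coloured.

\medskip
We use induction on $i$, for all $G$ at once. The case $i=0$ is our supposition.
Let $i\geq 1$ and $X:=\{v_1,\dots,v_i\}$. Let $G':=G_0\cup\dots\cup G_d$, where
$G_0,\dots,G_d$ are copies of $G$ that agree on $X$ and are otherwise disjoint.
Order $V(G')$ by listing $X$, then the rest of $G_0$, then the rest of $G_1$, and
so on, each in the order inherited from $G$.

Every clique of $G'$ lies in a single copy, so $G'$ is $K_p$-free. To see that
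the ordering is good, glue the corresponding copies of $H$ (respectively, $F$) in
the same way. Since $X$ is an initial segment, each vertex of each copy has the
same earlier neighbours (respectively, the same ancestors) in the union as it has
in that copy. So the union witnesses (W) (respectively, (D)), and $G'\in\GG$.

By induction, $G'$ has a $c$-colouring with defect $d$ in which
$v_1,\dots,v_{i-1}$ are properly coloured. Thus at most $d$ neighbours of $v_i$
share its colour, and none of these is in $X$. Each of them therefore lies in
only one of $G_0,\dots,G_d$, so some $G_j$ contains none of them. The restriction
of the colouring to $G_j$ is the required colouring of $G$.
\end{proof}

Since $G\subseteq G'$, the same proof applies if `at most $k$' is replaced by
`exactly $k$' in Theorem~\ref{Main}. Since $G'$ has a homomorphism to $G$, it
also applies if $K_p$-freeness is replaced by the absence of homomorphisms from a
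given family of graphs, for example by a lower bound on the odd girth.

\section{Triangle-Free Graphs}
\label{TriangleFree}

This section proves Theorem~\ref{DK}. The universal graph and the forcing
strategy in the lower bound, and the invariant in the upper bound, are due to
Dvo\v{r}\'ak and Kawarabayashi~\cite{DK17}. We replace their iterated forcing by
an extremal choice, and their count of forbidden colours by a lemma of
Hajnal~\cite{Hajnal65}.

Let $s:=\ceil{\frac{k+1}{2}}$, so $s\leq k$ and $k+1\leq 2s\leq k+2$. We show
that $s+1$ colours are necessary and sufficient. Given graphs $G\subseteq H$ on
the same vertices, call a set of coloured vertices \defn{rainbow} if it is a
clique of $H$, is independent in $G$, and has no repeated colour.

\subsection{Lower Bound}
\label{LowerBound}

\begin{lem}
Some triangle-free graph with treewidth at most $k$ has no proper $s$-colouring.
\end{lem}

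\begin{proof}
Build graphs $G\subseteq H$ in infinitely many rounds, starting with no vertices.
In each round, for every existing clique $C$ of $H$ with $0\leq|C|\leq k$, and
every $N\subseteq C$ that is independent in $G$, add a new vertex $w(C,N)$
adjacent to $C$ in $H$ and to $N$ in $G$. Every finite subgraph of $G$ is
triangle-free, and has treewidth at most $k$ by Lemma~\ref{Ordering}. Suppose
that each has a proper $s$-colouring. Then so does $G$, by
compactness~\cite{dBE51}. Fix such a colouring.

Let $R$ be a largest rainbow set. Since $|R|\leq s\leq k$, there is a vertex
$w(R,R)$. Its colour is absent from $R$, so $|R|\leq s-1$. Choose rainbow sets
$I$ and $J$ (possibly equal), each with the same colours as $R$, such that
$I\cup J$ is a clique of $H$ and, subject to this, $|I\cap J|$ is minimum.

Since $|I\cup J|\leq 2s-2\leq k$, there is a vertex $w:=w(I\cup J,I\setminus J)$.
The set $J\cup\{w\}$ is a clique of $H$ and is independent in $G$, but is too
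large to be rainbow. So the colour of $w$ appears on $J$, and thus on a vertex
$y\in I$. The colouring is proper, so $y\in I\cap J$. Replacing $J$ by
$(J\setminus\{y\})\cup\{w\}$ contradicts the minimality of $|I\cap J|$.
\end{proof}

\subsection{Upper Bound}

\begin{lem}
Every triangle-free graph $G$ with treewidth at most $k$ has a proper
$(s+1)$-colouring.
\end{lem}

\begin{proof}
Take an ordering and a graph $H$ as in (W). We properly colour $G$ in this order
with $s+1$ colours, never creating a rainbow set of size $s+1$. Let $v$ be the
next vertex. Split its earlier neighbours in $H$ into the set $N$ of those
adjacent to $v$ in $G$, and the set $M$ of the others. Any new rainbow set of
size $s+1$ would consist of $v$ and a rainbow $s$-subset of $M$. So it suffices
to give $v$ a colour that is absent from $N$ and present on every rainbow
$s$-subset of $M$.

Since $G$ is triangle-free, $N$ is independent in $G$. It is also a clique of
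$H$, so at most $s$ colours appear on $N$. We may therefore assume that $M$ has a
rainbow $s$-subset. The rainbow $s$-subsets of $M$ are then the maximum
independent sets of the graph obtained from $G[M]$ by joining vertices of equal
colour. By Lemma~\ref{Hajnal} below, their intersection $Z$ satisfies
\[|Z|\geq 2s-|M|\geq k+1-|M|>|N|.\]
Since $Z$ is rainbow, some colour on $Z$ is absent from $N$. Give this colour to
$v$.
\end{proof}

We include the usual proof of Hajnal's lemma.

\begin{lem}[\cite{Hajnal65}]
\label{Hajnal}
In an $n$-vertex graph with independence number $\alpha$, at least $2\alpha-n$
vertices belong to every maximum independent set.
\end{lem}

\begin{proof}
Let $I_1,\dots,I_m$ be the maximum independent sets, and let $Z_j$ and $U_j$ be
the intersection and the union of the first $j$ of them. No vertex of $Z_j$ has a
neighbour in $U_j$. So for $j<m$, the set $Z_j\cup(U_j\cap I_{j+1})$ is
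independent, and hence no larger than $I_{j+1}$. That is,
$|Z_j\setminus I_{j+1}|\leq|I_{j+1}\setminus U_j|$. Thus $|Z_j|+|U_j|$ is
non-decreasing in $j$, and $|Z_m|+n\geq|Z_1|+|U_1|=2\alpha$.
\end{proof}

\section{Open Problems}

Theorem~\ref{Main} does not identify the common value, and it does not cover
pathwidth. To our knowledge, the following questions are open.

(1) What is the value for treewidth $k$ and $p\geq 4$? This was asked by
Dvo\v{r}\'ak and Kawarabayashi~\cite{DK17}.

(2) What is the value for treedepth $k$ and $p=3$? This was asked in \cite{BHW},
where a lower bound of $(1-o(1))\sqrt{2k}$ is given, and the value is noted to
equal the online chromatic number of $k$-vertex triangle-free graphs. Brada\v{c},
Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ} showed that the latter is
$O(k\log\log k/\log k)$.

(3) How far apart can the three parameters be for $K_p$-free graphs with
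pathwidth at most $k$? Our proof gives no information here, since gluing can
increase pathwidth: three long paths glued at their first vertex form a tree with
pathwidth~2.

\end{document}
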